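\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Energy growth and decay for the viscous Boussinesq system in unbounded domains: a Wiener criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak solutions of arbitrary size to the viscous Boussinesq system in a domain of $\R^3$, with Dirichlet conditions on an arbitrary boundary. For a temperature of one sign, a positive amount of heat remains in the fluid for all time if and only if the complement of the domain is thin at infinity in the sense of Wiener. Under a mild interior ball condition, this is also the criterion for the kinetic energy to grow at the maximal rate $t^{1/2}$. In particular the energy grows at this rate in every exterior domain, as Brandolese and Mouzouni expected. For a class containing all cones and all unbounded uniform domains, we determine the large time behavior from the growth $M(R)$ of a positive harmonic function vanishing on the boundary. The heat content is of order $M(\sqrt t)^{-1}$. The time-averaged energy is of order $t^{1/2}M(\sqrt t)^{-2}$ when the growth exponent of $M$ is less than $3/2$.
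\end{abstract}

\noindent{\small Mathematics Subject Classification: 35Q35, 76D05, 35B40, 31B15.}

\section{Introduction and main results}

This paper concerns the effect of a rigid conducting wall on the motion that buoyancy creates in a viscous incompressible fluid. Let $\Omega\subset\R^3$ be a domain, that is, a connected open set, and let $K=\R^3\setminus\Omega$. In the Boussinesq approximation the temperature $\theta$, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{B}
\left\{
\begin{array}{lll}
\partial_t\theta-\Delta\theta+u\cdot\nabla\theta=0&\text{in}&\Omega\times(0,\infty),\\
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=\theta e_3&\text{in}&\Omega\times(0,\infty),\\
\nabla\cdot u=0&\text{in}&\Omega\times(0,\infty),\\
\theta=0,\quad u=0&\text{on}&\partial\Omega\times(0,\infty),\\
u(0)=a,\quad\theta(0)=b&\text{in}&\Omega,
\end{array}\right.
\end{equation}
where $e_3=(0,0,1)$. The physical coefficients have been set equal to one. Other positive values only change the constants below.

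When $b=0$, problem \eqref{B} reduces to the Navier--Stokes equations, whose energy decays; see \cite{Ma,Sc,Wi,BM}. Buoyancy can reverse this. Brandolese and Schonbek \cite{BrS} showed that in $\R^3$ the energy $\|u(t)\|_2^2$ of small localized solutions grows like $t^{1/2}$ if $\int b\ne0$. Brandolese and Mouzouni \cite{BrM} obtained the same conclusion under weaker assumptions, still for small data. Han and Schonbek \cite{HS} found the opposite behavior in the half space: if $\|b\|_1$ is small and the data are localized, there is a weak solution with $\|u(t)\|_2^2\le C_\epsilon t^{-1/2+\epsilon}$. For exterior domains, Han \cite{Han} proved decay under additional conditions on the temperature. It is pointed out in \cite{BrM} that growth should occur there in general, because the boundary is too small to prevent it, and that no proof was known.

Our aim is to decide which boundaries prevent the growth of the energy, and to find the rate for a given boundary. We make no smallness assumption. Throughout,
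\[
a\in L^2_\sigma(\Omega),\qquad b\in L^\infty(\Omega)\ \text{has bounded support},
\]
and $(u,\theta)$ is any weak solution in the sense of Definition \ref{d:weak}. The mean energy is
\[
\E(t)=\frac1t\int_t^{2t}\|u(s)\|_2^2\,ds .
\]

Write $B_R=\{|x|<R\}$, and let $\capa$ denote Newtonian capacity. The set $K$ is \emph{thin at infinity} if
\begin{equation}\label{W}
\sum_{j\ge0}2^{-j}\capa\big(K\cap\overline{B}_{2^j}\big)<\infty .
\end{equation}
For one lower bound we shall also use the interior ball condition
\begin{equation}\label{ball}
\text{there is $c>0$ such that $\Omega\cap B_R$ contains a ball of radius $cR$ for all large $R$.}
\end{equation}

\begin{theorem}\label{th:1}
Let $\Omega\subset\R^3$ be any domain. Then $\|u(t)\|_2^2\le C(1+t)^{1/2}$, the limit $m_\infty=\lim_{t\to\infty}\int\theta(t)\,dx$ exists, and $\|\theta(t)\|_1\to|m_\infty|$. Moreover:
\begin{itemize}
\item[\rm(i)] If $K$ is not thin at infinity, then $m_\infty=0$. Whenever $m_\infty=0$, we have $\|u(t)\|_2^2=o(t^{1/2})$.
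\item[\rm(ii)] If $K$ is thin at infinity and $b\not\equiv0$ has constant sign, then $m_\infty\neq0$.
\item[\rm(iii)] If $m_\infty\ne0$ and \eqref{ball} holds, then $\E(t)\asymp t^{1/2}$. If $m_\infty\neq0$ and $K$ is bounded, then $\|u(t)\|_2^2\asymp t^{1/2}$.
\end{itemize}
\end{theorem}

\begin{remark}
Under \eqref{ball}, a nonzero temperature of one sign therefore produces energy growth at the maximal rate if and only if \eqref{W} holds. The answer does not depend on the data, on the choice of weak solution, or on the direction of gravity relative to $\Omega$. In particular, the growth expected in \cite{BrM} takes place outside every compact obstacle. Unbounded obstacles can fall on either side. For instance, the thorn
\[
K=\big\{x_3\ge2,\ (x_1^2+x_2^2)^{1/2}\le x_3\exp(-(\log x_3)^\alpha)\big\},\qquad\alpha>0,
\]
is thin at infinity exactly when $\alpha>1$.
\end{remark}

When $K$ is not thin, the rate is determined by a harmonic function. A \emph{harmonic profile} of $\Omega$ is a function $h\in H^1_{\rm loc}(\R^3)$ that is positive and harmonic in $\Omega$ and satisfies $\chi h\in H^1_0(\Omega)$ for all $\chi\in C_0^\infty(\R^3)$. Such a function vanishes on $K$ and is subharmonic in $\R^3$. Put
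\[
M(R)=\sup_{B_R}h .
\]
After a translation and a normalization we may assume that $M(1)=1$. We use the following conditions.
\begin{itemize}
\item[(H1)] There are $C$ and $\lambda\ge0$ such that $M(R)\le C(R/r)^\lambda M(r)$ for $1\le r\le R$.
\item[(H2)] $\displaystyle\lim_{\delta\to0}\limsup_{R\to\infty}R^{-3}\big|\{x\in\Omega\cap B_R:\ h(x)<\delta M(R)\}\big|=0$.
\item[(H3)] $\displaystyle\lim_{\delta\to0}\limsup_{R\to\infty}R^{-3}\big|\{x\in\Omega\cap B_R:\ \dist(x,K)<\delta R\}\big|=0$.
\end{itemize}
They hold in every open connected cone. They also hold in every unbounded uniform domain, for example above the graph of a Lipschitz function. This is checked at the end of Section \ref{s:5}.

\begin{theorem}\label{th:2}
Let $h$ be a harmonic profile satisfying {\rm(H1)} and {\rm(H2)}. Then $N_\infty=\lim_{t\to\infty}\int h\,\theta(t)\,dx$ exists, and $N_\infty\ne0$ if $b\not\equiv0$ has constant sign. For $t\ge1$ and $1\le q\le\infty$,
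\begin{equation}\label{temp}
\|\theta(t)\|_q\le C\,t^{-\frac32(1-\frac1q)}M(\sqrt t)^{-1}.
\end{equation}
Moreover:
\begin{itemize}
\item[\rm(i)] If $\lambda<\frac12$, then $\|u(t)\|_2^2\le Ct^{1/2}M(\sqrt t)^{-2}$ for $t\geq1$. If $\lambda<\frac32$ and $a\in L^{6/5}$, the same bound holds for $\E(t)$.
\item[\rm(ii)] If $N_\infty\neq0$, the two sides of \eqref{temp} are comparable for large $t$. If in addition {\rm(H3)} holds, then $\E(t)\ge c\,t^{1/2}M(\sqrt t)^{-2}$ for large $t$, with $c>0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:1}
Let $a\in L^2_\sigma\cap L^{6/5}$, and let $b\not\equiv0$ have constant sign.
\begin{itemize}
\item[\rm(a)] Assume {\rm(H1)--(H3)}, with any $\lambda$. Then $\E$ is bounded if and only if $\liminf_{R\to\infty}R^{-1/2}M(R)>0$. Also, $\E(t)\to0$ if and only if $R^{-1/2}M(R)\to\infty$.
\item[\rm(b)] Let $\Omega$ be the cone over a domain $\Sigma\subset\mathbb S^2$ whose first Dirichlet eigenvalue is $\lambda(\lambda+1)$, with $0\le\lambda<\frac32$. Then $\E(t)\asymp t^{\frac12-\lambda}$.
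\item[\rm(c)] Outside an infinite circular cylinder, $\E(t)\asymp t^{1/2}(\log t)^{-2}$.
\end{itemize}
\end{corollary}

\begin{remark}
The rates of \cite{BrS} and \cite{HS} correspond to $\lambda=0$ and $\lambda=1$, and every intermediate rate occurs. The transition between growth and decay is at $\lambda=\frac12$. Outside a solid circular cone, the energy is unbounded exactly when the half-angle of the cone is less than about $49.3^\circ$. This is the angle at which $\lambda=\frac12$, familiar from Taylor's cone \cite{Ta}. Outside a half-plane one also has $\lambda=\frac12$, so the mean energy stays between two positive constants.
\end{remark}

\begin{remark}
Except for bounded $K$, our lower bounds for the energy concern $\E(t)$, and we do not prove them at each individual time. Conditions \eqref{ball} and (H3) serve only to provide solenoidal test functions. We do not know whether \eqref{ball} can be omitted from Theorem \ref{th:1}(iii).
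\end{remark}

For the linear heat equation, the role of \eqref{W} is classical, and the survival rate $M(\sqrt t)^{-1}$ is known for cones \cite{BaS} and for inner uniform domains \cite{GS}. These results do not extend to \eqref{B} by perturbation. The norm $\|\theta\|_1$ is invariant under the scaling of \eqref{B}, so convection remains as strong as diffusion as long as heat survives. Furthermore, $u$ is only known to lie in the energy class, and in an arbitrary domain only the $L^2$ theory of the Stokes operator is available.

The proof has three steps. First, however large the flow is, the fraction of a surviving heat content that is absorbed between the times $R^2$ and $4R^2$ is at least a constant times $R^{-1}\capa(K\cap\overline B_R)$ (Section \ref{s:3}). Second, the relative change of $\int h\theta$ in the same period is bounded by the size of the flow times an average of the increments of $\log M$ (Section \ref{s:4}). Both estimates are linear in the quantity that measures the boundary, which is why they give an exact criterion. Third, the energy can be small only if the temperature is almost independent of the horizontal variables, and a localized temperature cannot be (Section \ref{s:5}).

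\subsection{Notation and definitions}

All functions on $\Omega$ are extended by zero to $\R^3$, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$. We write $C^\infty_{0,\sigma}(\Omega)$ for the smooth solenoidal fields with compact support in $\Omega$. Its closures in $L^2$ and $H^1$ are $L^2_\sigma$ and $V$. The Stokes operator $A$ is the nonnegative self-adjoint operator in $L^2_\sigma$ with form $\|\nabla v\|_2^2$ on $V$.

The positive constants $c,C$ may depend on $\Omega$ and on the solution, but not on time. The notation $f\asymp g$ means that $cg\le f\le Cg$ for all large $t$.

\begin{definition}\label{d:weak}
A pair $(u,\theta)$ is a weak solution of \eqref{B} if the following hold.
\begin{itemize}
\item For each $T>0$, $u\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;V)$, and $\theta\in C([0,T];L^2)\cap L^2(0,T;H_0^1(\Omega))$ is bounded on $\Omega\times(0,T)$.
\item The initial conditions hold, and the equations hold against test functions with values in $C_0^\infty(\Omega)$ and $C^\infty_{0,\sigma}(\Omega)$, respectively.
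\item For all $t\ge0$,
\begin{equation}\label{EI}
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,ds\le\|a\|_2^2+2\int_0^t\!\!\int\theta u_3\,dx\,ds .
\end{equation}
\end{itemize}
\end{definition}

Such solutions exist in every domain by the usual construction (compare \cite[Chapter V]{So}). One applies the Galerkin method to the velocity and solves the temperature equation exactly. The weighted estimate \eqref{wgt} below makes the approximate temperatures compact in $L^2(\Omega\times(0,T))$, so that \eqref{EI} passes to the limit. We do not need the strong energy inequality.

\section{Estimates for the temperature equation}\label{s:2}

We regard $u$ as given and consider the linear equation
\begin{equation}\label{L}
\partial_t\vt-\Delta\vt+u\cdot\nabla\vt=0,
\end{equation}
either in $G=\Omega$ with the Dirichlet condition or in $G=\R^3$. For data in $L^1\cap L^\infty$, it has a unique bounded solution in $C_tL^2\cap L^2_tH^1_0(G)$. Indeed, $u\vt\in L^2_tL^2_x$ locally in time, so $\partial_t\vt\in L^2_tH^{-1}(G)$ and the usual chain rule is available.

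The following facts are standard. Positivity is preserved, and all $L^q$ norms are nonincreasing. In $\R^3$ the integral is conserved. For nonnegative data, the solution in $\R^3$ dominates the solution in $\Omega$. Since $\nabla\cdot u=0$, Nash's argument \cite{Na} gives
\begin{equation}\label{nash}
\|\vt(t)\|_q\le C(t-s)^{-\frac32(1-\frac1q)}\|\vt(s)\|_1,\qquad 2\int_s^\infty\|\nabla\vt\|_2^2\,dt\le\|\vt(s)\|_2^2,
\end{equation}
with an absolute constant. The same statements hold for the adjoint equation, solved backward in time.

Let $\Theta$ be the solution in $\Omega$ with initial value $|b|$. Then $|\theta|\le\Theta$. Define
\[
\eps(t)=t^{-1/4}\Big(\|a\|_2+\int_0^t\|\theta\|_2\,ds\Big).
\]
By \eqref{EI} and \eqref{nash},
\begin{equation}\label{en}
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,ds\le\eps(t)^2t^{1/2},\qquad \eps_*:=\sup_{t\ge1}\eps(t)<\infty .
\end{equation}
Applying \eqref{nash} between the times $t/2$ and $t$, we also obtain
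\begin{equation}\label{eps0}
\|\theta(t)\|_1\to0\quad\Longrightarrow\quad\eps(t)\to0 .
\end{equation}
Both \eqref{B} and \eqref{L} are invariant under the scaling
\[
u_R(x,s)=Ru(Rx,R^2s),\qquad\vt_R(x,s)=R^3\vt(Rx,R^2s),
\]
which replaces $\Omega$ by $R^{-1}\Omega$. By \eqref{en}, $\|u_R(s)\|_2\le2\eps_*$ for $R\ge1$ and $1\le s\le4$.

\medskip

The first lemma localizes a solution in the region $|x|\le C\sqrt t$, with errors measured relative to the heat that is left. Fix $\lambda\ge0$ and put
\[
\beta=\lambda+1,\qquad\sigma=\lambda+4,\qquad k=6\sigma .
\]
For a solution $\vt$ in $\Omega$ on $[t_0,\infty)$, with $t_0\ge1$, let
\begin{gather*}
m(t)=\|\vt(t)\|_1,\qquad X(t)=t^{3/4}\big\|(1+|x|/\sqrt t)^k\vt(t)\big\|_2+t^{3/2}\|\vt(t)\|_\infty,\\
m^*(t)=t^{-\beta}\max\Big\{t_0^\beta X(t_0),\ \sup_{t_0\le s\le t}s^\beta m(s)\Big\}.
\end{gather*}
The function $t^\beta m^*(t)$ is nondecreasing. Since $m$ is nonincreasing, so is $m^*$.

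\begin{lemma}\label{l:loc}
If $X(t_0)<\infty$, then $X(t)\le Cm^*(t)$ for $t\ge t_0$, and
\begin{equation}\label{tail}
\|\vt(t)\|_{L^q(|x|>\rho\sqrt t)}\le C\rho^{-\sigma}t^{-\frac32(1-\frac1q)}m^*(t),\qquad\rho\ge1,\quad1\le q\le12 .
\end{equation}
Here $C$ depends only on $\lambda$ and on an upper bound for $\eps_*$. For $\vt=\Theta$, the quantity $X(t_0)$ is finite for every $t_0\geq1$.
\end{lemma}

\begin{proof}
Use \eqref{nash} with $s=t/2$ when $t\ge2t_0$, and the monotonicity of the norms when $t\le 2t_0$. This gives
\begin{equation}\label{unw}
t^{3/4}\|\vt(t)\|_2+t^{3/2}\|\vt(t)\|_\infty\le Cm^*(t).
\end{equation}
Let $w=\min(|x|,n)^k$ and $g=w\vt$. Testing \eqref{L} with $w^2\vt$ yields
\[
\frac12\frac d{dt}\|g\|_2^2+\|\nabla g\|_2^2=\int|\nabla w|^2\vt^2+\int(u\cdot\nabla w)\,w\vt^2 .
\]
Since $|\nabla w|\le kw^{1-1/k}$, the first integral is at most $C\|g\|_2^{2-2/k}\|\vt\|_2^{2/k}$. The second is at most
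\[
C\|u\|_6\|g\|_3\|g\|_2^{1-\frac1k}\|\vt\|_2^{\frac1k}\le C\|\nabla u\|_2\|\nabla g\|_2^{\frac12}\|g\|_2^{\frac32-\frac1k}\|\vt\|_2^{\frac1k}.
\]
Absorbing $\|\nabla g\|_2$, we get
\begin{equation}\label{wgt}
\frac d{dt}\|g\|_2^2\le C\|g\|_2^{2-\frac2k}\|\vt\|_2^{\frac2k}+C\|\nabla u\|_2^{\frac43}\|g\|_2^{2-\frac4{3k}}\|\vt\|_2^{\frac4{3k}},
\end{equation}
uniformly in $n$. By Gronwall's lemma the weighted norm stays finite if it is finite initially. This proves the assertion about $\Theta$.

Put $F(t)=t^{-1}+t^{-2/3}\|\nabla u(t)\|_2^{4/3}$. By \eqref{en} and H\"older's inequality, $\int_s^{2s}F\le C$ for $s\ge1$. Choose $\eta>0$ so that $\eta\int_s^tF\le1+\log(t/s)$ for $1\le s\le t$. Young's inequality turns \eqref{wgt} into
\[
\frac d{dt}\|g\|_2^2\le\eta F\|g\|_2^2+CF\,t^k\|\vt\|_2^2 .
\]
We integrate, using \eqref{unw} and $m^*(s)\le(t/s)^\beta m^*(t)$:
\[
\|g(t)\|_2^2\le C\frac t{t_0}\,t_0^{k-\frac32}X(t_0)^2+Cm^*(t)^2\int_{t_0}^tF(s)\Big(\frac ts\Big)^{1+2\beta}s^{k-\frac32}ds\le Ct^{k-\frac32}m^*(t)^2 .
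\]
The last step uses $k-\frac32>1+2\beta$. Letting $n\to\infty$ gives $X\le Cm^*$. Estimate \eqref{tail} follows by H\"older's inequality if $q\le2$, and by interpolation with $L^\infty$ if $2\le q\le12$.
\end{proof}

The next two lemmas give lower bounds. They follow the logarithmic method of Nash and Moser \cite{Na,Mo} and the duality argument of \cite{FS}. Harnack inequalities for rough solenoidal drifts are proved in \cite{IKR,AD}. We include short proofs of the versions needed here.

\begin{lemma}\label{l:log}
Let $B$ be a ball with $\overline B\subset G$, and let $\chi=\dist(\cdot,\R^3\setminus B)$. Let $\vt$ solve \eqref{L} in $G$ on $[t_1,t_2]$, with $0\le\vt\le\Lambda$. Suppose that $\int\chi^2\vt(t)\ge c_0>0$ for $t_1\le t\le t_1+\tau$. Then
\[
\int\chi^2\log\frac\Lambda{\vt(t)}\,dx\le C\qquad\text{for }t_1+\tau\le t\le t_2 .
\]
The constant depends only on $B,\Lambda,c_0,\tau$ and an upper bound for $\int_{t_1}^{t_2}(1+\|u\|_2^2)\,dt$.
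\end{lemma}

\begin{proof}
For $0<\delta<\Lambda$, let $f=\log\frac{\Lambda+\delta}{\vt+\delta}\ge0$ and $L=\int\chi^2f$. We have $\partial_tf+u\cdot\nabla f=\Delta f-|\nabla f|^2$, and hence
\[
L'+\frac12\int\chi^2|\nabla f|^2\le C(1+\|u\|_2^2).
\]
For $t\le t_1+\tau$, the set where $\vt\ge c_0/(2\int\chi^2)$ has $\chi^2dx$-measure at least $c_0/(2\Lambda)$, and $f\le C$ on this set. The Poincar\'e inequality with weight $\chi^2$ (see \cite{Mo}) therefore gives $L^2\le C+C\int\chi^2|\nabla f|^2$.

Put $y=L-C_1\int_{t_1}^t(1+\|u\|_2^2)\,ds$ with $C_1$ large. Then $y$ is nonincreasing on $[t_1,t_2]$, and $y'\le-cL^2\le-c\,y_+^2$ on $[t_1,t_1+\tau]$. Thus $y\le1/(c\tau)$ on $[t_1+\tau,t_2]$. Now let $\delta\to0$.
\end{proof}

In particular, if a nonnegative solution is nonzero on $B$ at some time, then it is positive a.e.\ on $B$ at all later times. Using chains of balls in the connected set $\Omega$, we obtain
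\begin{equation}\label{pos}
b\not\equiv0\quad\Longrightarrow\quad\Theta(t)>0\ \text{ a.e.\ in $\Omega$, for every $t>0$.}
\end{equation}

\begin{lemma}\label{l:low}
Let $R\ge1$, and let $\vt$ solve \eqref{L} in $\R^3\times[1,4]$ with drift $u_R$. Suppose that $0\le\vt(1)\le\Lambda$ and $\int_{B_\Lambda}\vt(1)\ge1/\Lambda$. Then $\vt\ge c$ a.e.\ on $B_2$ at each time in $[3,4]$, where $c>0$ depends only on $\Lambda$ and $\eps_*$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda\ge2$ and, by comparison, that $\vt(1)$ is supported in $B_\Lambda$.

Let $\varphi\ge0$ be a solution of the equation or of its adjoint, whose datum at a time $s_0\in[1,4]$ is supported in $B_\Lambda$. For $\rho\ge\Lambda$, let $\eta_\rho$ be a standard cutoff, equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$. By \eqref{nash},
\[
\Big|\frac d{ds}\int\eta_\rho\varphi\Big|\le\frac C{\rho^2}\|\varphi\|_1+\frac C\rho\|u_R\|_2\|\varphi\|_2\le\frac C\rho|s-s_0|^{-3/4}\|\varphi(s_0)\|_1 .
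\]
We can thus fix $\rho$ so that at least half of the mass of every such $\varphi$ stays in $B_{2\rho}$.

This applies to $\vt$. Lemma \ref{l:log}, with $B=B_{4\rho}$ and $\tau=1$, then gives
\[
|\{x\in B_{2\rho}:\ \vt(x,2)<\delta\}|\le\frac C{\log(\Lambda/\delta)} .
\]
Let $s\in[3,4]$. Let $\varphi$ solve the adjoint equation with a smooth datum $\varphi(s)\ge0$ of integral one, supported in $B_2$. By \eqref{nash}, $\varphi(2)\le C$. Hence, for a fixed small $\delta$,
\[
\int\vt(s)\varphi(s)=\int\vt(2)\varphi(2)\ge\delta\Big(\frac12-\frac C{\log(\Lambda/\delta)}\Big)\ge\frac\delta4 .
\]
Since $\varphi(s)$ is arbitrary, the lemma follows.
\end{proof}

\section{Loss of heat through the boundary}\label{s:3}

In this section $\Omega$ is arbitrary and $m(t)=\|\Theta(t)\|_1$. We apply Lemma \ref{l:loc} with $\lambda=0$ and $t_0=1$. Since $m^*$ is bounded,
\begin{equation}\label{tight}
\|\Theta_R(1)\|_\infty\le C,\qquad\int_{|x|>\rho}\Theta_R(1)\,dx\le C\rho^{-4}\qquad(R,\rho\ge1).
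\end{equation}

Let $S_Rf$ and $\widetilde S_Rf$ be the solutions of \eqref{L} on $[1,4]$ with drift $u_R$ and value $f$ at time $1$, in $R^{-1}\Omega$ and in $\R^3$ respectively. The operator $\widetilde S_R-S_R$ preserves positivity, and $\widetilde S_R$ conserves the integral. Therefore, if $|f|\le\Theta_R(1)$,
\begin{equation}\label{loss}
\sup_{1\le s\le4}\|\widetilde S_Rf(s)-S_Rf(s)\|_1\le D(R):=m(R^2)-m(4R^2).
\end{equation}
Since $m$ is monotone, $D(R)\to0$ and $\sum_jD(2^j)<\infty$.

\begin{proposition}\label{p:cap}
If $\lim_{t\to\infty}m(t)>0$, then
\[
R^{-1}\capa(K\cap\overline B_R)\le C\,D(R)\qquad\text{for }R\ge1 .
\]
In particular, $K$ is thin at infinity.
\end{proposition}

\begin{proof}
Write $\vt=\Theta_R$ and $Z=\widetilde S_R\Theta_R(1)$, so that $0\le\vt\le Z$. By \eqref{tight} and the hypothesis, Lemma \ref{l:low} applies with $\Lambda$ independent of $R$. Thus
\begin{equation}\label{Z}
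Z\ge c\quad\text{on }B_2\times[3,4].
\end{equation}

We use a relative entropy identity of the kind studied in \cite{MMP}. For $\delta>0$, the function $r_\delta=\vt/(Z+\delta)$ is bounded and belongs to $L^2(1,4;H^1_0(R^{-1}\Omega))$. Test the equation for $\vt$ with $2r_\delta$ and the equation for $Z$ with $-r_\delta^2$. The drift terms add up to $\int u_R\cdot\nabla(\vt^2/(Z+\delta))=0$, and we find
\[
\frac d{ds}\int\frac{\vt^2}{Z+\delta}=-2\int\nabla r_\delta\cdot(\nabla\vt-r_\delta\nabla Z)=-2\int(Z+\delta)|\nabla r_\delta|^2 .
\]
At $s=1$, the integral on the left is at most $m(R^2)$. At $s=4$, its limit as $\delta\to0$ is
\[
\int_{\{Z>0\}}\frac{\vt^2}Z\ge\int(2\vt-Z)=m(R^2)-2D(R).
\]
In view of \eqref{Z}, the ratio $r=\vt/Z$ therefore satisfies $\int_3^4\!\int_{B_2}|\nabla r|^2\le CD(R)$. On the same cylinder we have $(1-r)^2\le1-r\le C(Z-\vt)$. Together with \eqref{loss}, this gives
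\[
\int_3^4\|1-r(s)\|_{H^1(B_2)}^2\,ds\le CD(R).
\]
For a.e.\ $s$, the function $1-r(s)$ equals $1$ quasi-everywhere on $R^{-1}K\cap B_2$. Multiplying it by a cutoff, we obtain
\[
R^{-1}\capa(K\cap\overline B_R)=\capa(R^{-1}K\cap\overline B_1)\le C\|1-r(s)\|^2_{H^1(B_2)} .
\]
Integration in $s$ proves the estimate. Summing over $R=2^j$ gives \eqref{W}.
\end{proof}

\begin{proposition}\label{p:cancel}
The limit $m_\infty$ exists, and $\|\theta(t)\|_1\to|m_\infty|$.
\end{proposition}

\begin{proof}
The solutions of \eqref{L} with data $b^+$ and $b^-$ have nonincreasing integrals, so $m_\infty$ exists. Let $\mu=\lim\|\theta(t)\|_1$, and suppose that $\mu>|m_\infty|$.

The positive and negative parts $f_\pm$ of $\theta_R(1)$ have masses tending to $(\mu\pm m_\infty)/2>0$. By \eqref{tight} and Lemma \ref{l:low}, both $\widetilde S_Rf_+(4)$ and $\widetilde S_Rf_-(4)$ are at least $c$ on $B_2$ for all large $R$. By \eqref{loss},
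\[
\|\theta(4R^2)\|_1\le\|\widetilde S_Rf_+(4)-\widetilde S_Rf_-(4)\|_1+D(R)\le\|\theta(R^2)\|_1-2c|B_2|+D(R).
\]
Letting $R\to\infty$ gives a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:1}, first assertions and part (i).}
The first assertions follow from \eqref{en} and Proposition \ref{p:cancel}. If $K$ is not thin, then $\|\theta(t)\|_1\le m(t)\to0$ by Proposition \ref{p:cap}, so $m_\infty=0$. If $m_\infty=0$, then $\eps(t)\to0$ by Proposition \ref{p:cancel} and \eqref{eps0}. Hence $\|u(t)\|_2^2=o(t^{1/2})$ by \eqref{en}. \qed

\section{Decay rates for the temperature}\label{s:4}

We begin with an estimate that is linear in the increment of $M$. The corresponding $L^2$ estimate for $\nabla h$ involves the square root of this increment, which would not be summable in the argument below.

\begin{lemma}\label{l:h}
Every harmonic profile satisfies
\[
R^{-3}\int_{B_R}\big(M(2R)-h\big)\,dx+R^{-5/4}\|\nabla h\|_{L^{4/3}(B_R)}\le C\big(M(2R)-M(R)\big).
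\]
\end{lemma}

\begin{proof}
By scaling, take $R=1$. The function $w=M(2)-h$ is nonnegative and superharmonic in $B_2$, and $\inf_{B_1}w=M(2)-M(1)$. The weak Harnack inequality \cite[Theorem 8.18]{GT} and a covering argument give $\|w\|_{L^1(B_{7/4})}\le C\inf_{B_1}w$.

Testing with a cutoff bounds the mass of the measure $-\Delta w$ in $B_{3/2}$ by the same quantity. In $B_{3/2}$, the function $w$ is the Newtonian potential of this restricted measure plus a harmonic function with controlled $L^1$ norm. Since $|x|^{-2}\in L^{4/3}_{\rm loc}(\R^3)$, the gradient estimate follows.
\end{proof}

We recall Wiener's theorem \cite[Chapter 7]{AG}: $K$ is thin at infinity if and only if its equilibrium potential $\psi_K$, that is, the regularized reduced function of $1$ on $K$, is not identically $1$. In that case $h_0=1-\psi_K$ is a bounded harmonic profile. After normalization, it satisfies (H1) with $\lambda=0$. It satisfies (H2) by Lemma \ref{l:h}, because $M(2R)-M(R)\to0$.

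For the rest of this section, $h$ is any profile satisfying (H1) and (H2), and Lemma \ref{l:loc} is used with the exponent $\lambda$ of (H1). Put
\[
M_j=M(2^j),\qquad\ell_j=\log\frac{M_{j+1}}{M_j},\qquad\omega_j=\sum_{i\ge0}4^{-i}\ell_{j+i},\qquad\eps_j=\eps(4^{j+1}).
\]
The numbers $\ell_j$ are nonnegative and bounded. We shall use
\begin{equation}\label{sums}
\sum_{j\le J}\omega_j\le C(1+\log M_J),\qquad\quad\sum_j\omega_jM_j^{-\kappa}<\infty\quad\text{if }\kappa>0,\ \kappa\lambda\le1 .
\end{equation}
The first sum is at most $\sum_i4^{-i}\log M_{J+i+1}$, and (H1) applies. For the second, note that $M_j^{-\kappa}\le C2^iM_{j+i}^{-\kappa}$ and $\ell_jM_j^{-\kappa}\le C(M_j^{-\kappa}-M_{j+1}^{-\kappa})$.

We also record that, if $\kappa>0$ and $\kappa\lambda<\frac12$, then
\begin{equation}\label{epsM}
\|\theta(t)\|_2\le Ct^{-3/4}M(\sqrt t)^{-\kappa}\ \ (t\ge1)\quad\Longrightarrow\quad\eps(t)\le CM(\sqrt t)^{-\kappa}\ \ (t\ge1).
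\end{equation}
This follows from the inequality $M(\sqrt s)^{-\kappa}\le C(t/s)^{\kappa\lambda/2}M(\sqrt t)^{-\kappa}$ for $1\le s\le t$.

\begin{lemma}\label{l:N}
There are $j_*$ and $C$ with the following property. Let $\vt\ge0$ solve \eqref{L} in $\Omega$ on $[t_0,\infty)$, where $t_0=4^{j_0}$, $j_0\ge j_*$ and $X(t_0)<\infty$. Put
\[
N(t)=\int h\,\vt(t)\,dx,\qquad P_j=M_{j_0}X(t_0)+\sup_{t_0\le t\le4^j}N(t).
\]
Then $N'=\int\vt\,u\cdot\nabla h$, and for $j\ge j_0$,
\begin{align}
M_j\,m^*(4^j)&\le CP_j,\label{N1}\\
\int_{4^j}^{4^{j+1}}\!\!\int\vt\,|u|\,|\nabla h|\,dx\,dt&\le C\eps_j\omega_jP_j,\label{N2}\\
P_j&\le P_{j_0}\exp\Big(C\sum_{j_0\le i<j}\eps_i\omega_i\Big).\label{N3}
\end{align}
The constants do not depend on $\vt$ or $j_0$.
\end{lemma}

\begin{proof}
Let $\chi$ be a standard cutoff at radius $n$, and test \eqref{L} with $\chi h$. Since $h$ is harmonic in $\Omega$, we have $\int\nabla h\cdot\nabla(\chi\vt)=0$. It follows that
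\[
\frac d{dt}\int\chi h\vt=\int\vt\big(2\nabla\chi\cdot\nabla h+h\Delta\chi+h\,u\cdot\nabla\chi+\chi\,u\cdot\nabla h\big).
\]
By (H1), Lemma \ref{l:h} and \eqref{tail}, we may let $n\to\infty$. This gives the formula for $N'$.

To prove \eqref{N1}, split $\Omega$ into three parts: the exterior of $B_{\rho\sqrt t}$, the set
\[
W=\{x\in\Omega\cap B_{\rho\sqrt t}:\ h<\delta M(\rho\sqrt t)\},
\]
and the remainder. Lemma \ref{l:loc} gives
\[
m(t)\le C\big(\rho^{-\sigma}+t^{-3/2}|W|\big)m^*(t)+\frac{N(t)}{\delta M(\sqrt t)} .
\]
Choose $\rho$ large. Then use (H2) to choose $\delta$ and $j_*$ so that the coefficient of $m^*(t)$ is at most $\frac12$ for $t\ge4^{j_*}$. Multiplying by $t^\beta$ and taking suprema, we get
\[
t^\beta m^*(t)\le2t_0^\beta X(t_0)+C\sup_{t_0\le s\le t}\frac{s^\beta N(s)}{M(\sqrt s)} .
\]
By (H1), $s^\beta/M(\sqrt s)\le Ct^\beta/M(\sqrt t)$ for $s\le t$. This proves \eqref{N1}.

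For \eqref{N2}, let $R=2^j$ and $R^2\le t\le4R^2$. Put $U_0=B_R$ and $U_i=B_{2^iR}\setminus B_{2^{i-1}R}$ for $i\ge1$. Lemmas \ref{l:loc} and \ref{l:h} give
\[
\|\vt(t)\|_{L^{12}(U_i)}\le C2^{-\sigma i}R^{-\frac{11}4}m^*(4^j),\qquad
\|\nabla h\|_{L^{4/3}(U_i)}\le C(2^iR)^{\frac54}\,2^{\lambda i}M_j\,\ell_{j+i} .
\]
Since $\frac16+\frac1{12}+\frac34=1$ and $\sigma-\frac54-\lambda\ge2$, summation over $i$ yields
\[
\int\vt\,|u|\,|\nabla h|\,dx\le CR^{-3/2}\|u\|_6\,\omega_jM_j\,m^*(4^j).
\]
By \eqref{en}, $\int_{R^2}^{4R^2}\|u\|_6\,dt\le C\eps_jR^{3/2}$. With \eqref{N1}, this proves \eqref{N2}.

Finally, \eqref{N2} implies $P_{j+1}\le(1+C\eps_j\omega_j)P_j$, which gives \eqref{N3}.
\end{proof}

The total effect of convection on $\int h\vt$ is thus governed by a single series.

\begin{proposition}\label{p:sum}
We have $\sum_j\eps_j\omega_j<\infty$.
\end{proposition}

\begin{proof}
If $M$ is bounded, this follows from \eqref{sums} and \eqref{en}. Assume from now on that $M$ is unbounded.

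We first check that $K$ is not thin at infinity. Lemma \ref{l:N} holds equally with $u$ replaced by $0$. Take a nonzero nonnegative solution of the Dirichlet heat equation with bounded, compactly supported data. For this solution $N$ is constant, so its mass tends to zero by \eqref{N1}. If $K$ were thin, its integral against the bounded profile $h_0$ would also be a positive constant, which is impossible.

Theorem \ref{th:1}(i) and \eqref{eps0} now give $\eps_j\to0$. Apply Lemma \ref{l:N} to $\Theta$. By \eqref{N3} and the first part of \eqref{sums}, $P_j\le CM_j^{1/2}$. Then \eqref{N1} and Lemma \ref{l:loc} give
\[
\|\theta(t)\|_2\le Ct^{-3/4}M(\sqrt t)^{-1/2}.
\]
Choose $\kappa\in(0,\frac12]$ with $\kappa\lambda<\frac12$. By \eqref{epsM}, $\eps_j\le CM_j^{-\kappa}$. The second part of \eqref{sums} completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:2}, assertions on the temperature.}

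{\bf Upper bounds.} Apply Lemma \ref{l:N} to $\Theta$. By Proposition \ref{p:sum}, the sequence $P_j$ is bounded. Hence
\begin{equation}\label{mstar}
m^*(t)\le CM(\sqrt t)^{-1},
\end{equation}
and \eqref{temp} follows from Lemma \ref{l:loc}. By linearity, $\frac d{dt}\int h\theta=\int\theta\,u\cdot\nabla h$. This is integrable at infinity by \eqref{N2}, so $N_\infty$ exists.

{\bf The limit is not zero.} Since \eqref{L} is linear, it suffices to treat $b\ge0$, in which case $\theta=\Theta$. Take $j_0$ large, and put $R=2^{j_0}$ and $t_0=R^2$. For $\delta>0$, let $\vt$ be the solution of \eqref{L} in $\Omega$ with
\[
\vt(t_0)=\min\{\theta(t_0),\delta\}\,\mathbf 1_{B_R} .
\]
Then $\vt\le\theta$ for $t\ge t_0$, and $X(t_0)\le C\delta R^3$.

By \eqref{pos}, $N(t_0)/\delta\to\int_{B_R}h$ as $\delta\to0$. Since $h$ is subharmonic,
\[
\int_{B_R}h\ge cR^3M(R/2)\ge cR^3M(R).
\]
Hence, for $\delta$ small enough, $P_{j_0}\le CN(t_0)$ with $C$ independent of $j_0$. By \eqref{N2} and \eqref{N3},
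\[
|N(t)-N(t_0)|\le CN(t_0)\sum_{j\ge j_0}\eps_j\omega_j\le\tfrac12N(t_0)\qquad(t\ge t_0),
\]
provided $j_0$ was chosen large enough. Therefore $N_\infty\ge N(t_0)/2>0$.

{\bf Lower bounds.} By \eqref{tail}, \eqref{mstar} and (H1), for large $t$ and $\rho\geq1$,
\begin{equation}\label{htail}
\int_{|x|>\rho\sqrt t}h\,|\theta(t)|\,dx\le C\rho^{-4}.
\end{equation}
Let $N_\infty\ne0$, and fix $\rho$ so that the right-hand side is less than $|N_\infty|/2$. Then $\int_{B_{\rho\sqrt t}}|\theta(t)|\ge c/M(\sqrt t)$ for large $t$. H\"older's inequality gives the reverse of \eqref{temp}. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{th:1}(ii).}
Apply what was just proved to the bounded profile $h_0$. We obtain $\|\theta(t)\|_1\ge c$ for large $t$, so $m_\infty\neq0$. \qed

\section{Growth and decay rates for the velocity}\label{s:5}

\noindent{\bf Proof of Theorem \ref{th:2}(ii).}
Assume (H1)--(H3) and $N_\infty\ne0$. Suppose, for a contradiction, that
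\[
R_n^{-1}M(R_n)^2\,\E(R_n^2)\to0
\]
along a sequence $R_n\to\infty$. On the time interval $(1,2)$, put
\[
\theta_n=M(R_n)\,\theta_{R_n},\qquad v_n=M(R_n)\,u_{R_n},\qquad h_n=\frac{h(R_n\,\cdot)}{M(R_n)},\qquad\Omega_n=R_n^{-1}\Omega .
\]
Then $v_n\to0$ in $L^2(\R^3\times(1,2))$.

By \eqref{temp} and \eqref{nash}, $\theta_n$ is bounded in $L^\infty$ and in $L^2(1,2;H^1(\R^3))$. By (H1) and Lemma \ref{l:h}, $h_n$ is locally bounded in $L^\infty\cap W^{1,4/3}$. Passing to a subsequence, we may assume that
\begin{itemize}
\item $\theta_n\to\theta_\infty$ weakly in $L^2(1,2;H^1(\R^3))$;
\item $h_n\to h_\infty$ strongly in $L^2_{\rm loc}$;
\item $d_n=\min\{1,\dist(\cdot,R_n^{-1}K)\}\to d$ locally uniformly.
\end{itemize}
We have $\int h_n\theta_n(s)\to N_\infty$ uniformly in $s$. By \eqref{htail}, $\int_1^2\!\int_{B_\rho}h_\infty\theta_\infty\neq0$ for large $\rho$. Hence $\theta_\infty\not\equiv0$.

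Let $\phi\in C_0^\infty(\{d>0\})$ and $\zeta\in C_0^\infty(1,2)$. The field $\Phi=(\partial_3\phi,0,-\partial_1\phi)$ belongs to $C^\infty_{0,\sigma}(\Omega_n)$ for large $n$. The momentum equation gives
\[
\iint\zeta\,\theta_n\,\partial_1\phi=\iint v_n\cdot(\zeta'\Phi+\zeta\Delta\Phi)+\frac1{M(R_n)}\iint\zeta\,(v_n\otimes v_n):\nabla\Phi\ \longrightarrow\ 0 .
\]
Therefore
\begin{equation}\label{strat}
\partial_1\theta_\infty=0\quad\text{in }\{d>0\}\times(1,2).
\end{equation}

For fixed $\rho,\delta>0$ and large $n$, we have $d_n<\delta$ on $\{d=0\}\cap B_\rho$. Thus
\[
\int_1^2\!\!\int_{\{d=0\}\cap B_\rho}|\theta_n|\le C\big|\Omega_n\cap B_\rho\cap\{d_n<\delta\}\big| .
\]
By (H3), $\theta_\infty=0$ a.e.\ on $\{d=0\}\times(1,2)$. The gradient of a Sobolev function vanishes a.e.\ on its zero set. Combining this with \eqref{strat}, we get $\partial_1\theta_\infty=0$ in all of $\R^3\times(1,2)$. Since $\theta_\infty\in L^2$, it vanishes identically, which is a contradiction. \qed

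\medskip

\noindent{\bf Proof of Theorem \ref{th:1}(iii).}
The upper bounds are contained in \eqref{en}.

{\bf Domains satisfying \eqref{ball}.} Suppose that $R_n^{-1}\E(R_n^2)\to0$ with $R_n\to\infty$. We repeat the preceding construction with $\theta_n=\theta_{R_n}$ and $v_n=u_{R_n}$. By \eqref{tight}, $\iint\theta_\infty=m_\infty\ne0$. Identity \eqref{strat} holds as before, and by \eqref{ball} the open set $\{d>0\}$ is not empty.

By \eqref{loss}, the whole-space solutions $\widetilde S_{R_n}\theta_n(1)$ also converge weakly to $\theta_\infty$. They are bounded in $L^2$, and their drifts $v_n$ tend to zero in $L^2$. Hence $\theta_\infty$ solves the heat equation in $\R^3\times(1,2)$, and so it is real analytic in $x$. Then \eqref{strat} extends to all of $\R^3$. This forces $\theta_\infty\equiv0$, a contradiction.

{\bf Exterior domains.} As in \cite{BrS,BrM}, we look at a length scale much larger than $\sqrt t$. Let $K\subset B_{R_0}$. Choose $\Phi,\Psi\in C^\infty_{0,\sigma}(\R^3)$ with $\Phi=e_3$ on $B_1$ and $\Psi=e_3$ on $B_{R_0}$. For $\rho\ge1$ and large $t$, put
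\[
L=\rho\sqrt t,\qquad\Phi_L=\Phi(\cdot/L)-\Psi\in C^\infty_{0,\sigma}(\Omega).
\]
The momentum equation gives
\[
\int u(t)\cdot\Phi_L=\int a\cdot\Phi_L+\int_0^t\!\!\int\big(\theta e_3\cdot\Phi_L+u\cdot\Delta\Phi_L+(u\otimes u):\nabla\Phi_L\big).
\]
Since $\|\Phi_L\|_2\le CL^{3/2}$, the first term on the right is $o(t)$ for fixed $\rho$. The part of the space-time integral that contains $\Psi$ is at most
\[
C\int_0^t\big(\|\theta\|_\infty+\|u\|_6+\|u\|_6^2\big)\,ds\le Ct^{3/4}.
\]
For $\Phi(\cdot/L)$, the viscous and convective terms contribute at most
\[
C\int_0^t\big(L^{-1/2}\|u\|_2+L^{-1}\|u\|_2^2\big)\,ds\le C\rho^{-1/2}t .
\]
By \eqref{tight}, the buoyancy term equals $m_\infty t+O(\rho^{-4}t)+o(t)$. If $\rho$ is fixed large enough, we conclude that, for all large $t$,
\[
\tfrac12|m_\infty|\,t\le\|u(t)\|_2\|\Phi_L\|_2\le C\rho^{3/2}t^{3/4}\|u(t)\|_2 .
\]
This completes the proof of Theorem \ref{th:1}. \qed

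\medskip

\noindent{\bf Proof of Theorem \ref{th:2}(i).}
If $\lambda<\frac12$, the bound follows from \eqref{temp}, \eqref{en}, and \eqref{epsM} with $\kappa=1$.

Now let $\lambda<\frac32$ and $a\in L^{6/5}$. We use time averages, as in the decay theory of Navier--Stokes flows in general domains \cite{Ma,BM,So}. The spectral theorem and Sobolev's inequality give $\|e^{-tA}\phi\|_6\le Ct^{-1/2}\|\phi\|_2$. By interpolation,
\[
\|e^{-tA}\phi\|_r\le Ct^{-\gamma}\|\phi\|_2,\qquad\gamma=\tfrac32\big(\tfrac12-\tfrac1r\big),\quad2\le r\le6 .
\]
Take $\gamma\in[\frac14,\frac12)$, and define $q$ by $\frac1q+\frac1r=\frac12$. Then $\|u\|_q\le C\|u\|_2^{2\gamma-\frac12}\|\nabla u\|_2^{\frac32-2\gamma}$.

Every weak solution satisfies Duhamel's formula in $V'$; see \cite[Chapter V]{So}. Pairing that formula with $\phi\in V$ and using the estimates above, we obtain
\[
\|u(t)\|_2\le C(1+t)^{-\frac12}+C\int_0^t(t-s)^{-\frac12}\|\theta\|_{6/5}\,ds+C\int_0^t(t-s)^{-\gamma}\|u\|_2^{2\gamma-\frac12}\|\nabla u\|_2^{\frac52-2\gamma}ds .
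\]
The first two terms are bounded for $t\le1$. By \eqref{temp}, (H1) and $\lambda<\frac32$, they are at most $Ct^{1/4}/M(\sqrt t)$ for $t\ge1$. Their norm in $L^2(0,T)$ is therefore at most $CT^{3/4}/M(\sqrt T)$ for $T\geq1$.

Put $Y=(\int_0^T\|u\|_2^2\,dt)^{1/2}$. By the inequalities of Young and H\"older and by \eqref{en}, the norm of the last term in $L^2(0,T)$ is at most
\[
CT^{\frac12-\gamma}\,Y^{2\gamma-\frac12}\big(T^{\frac14}\eps(T)\big)^{\frac52-2\gamma}.
\]
Thus $y=T^{-3/4}Y$ satisfies $y\le CM(\sqrt T)^{-1}+Cy^{2\gamma-\frac12}\eps(T)^{\frac52-2\gamma}$. It follows that
\[
y\le CM(\sqrt T)^{-1}+C\eps(T)^{\frac{5-4\gamma}{3-4\gamma}} .
\]
Since $\lambda<\frac32$, there is $\kappa\in(\frac13,1]$ with $\kappa\lambda<\frac12$. By \eqref{epsM}, $\eps(T)\le CM(\sqrt T)^{-\kappa}$. The exponent $\frac{5-4\gamma}{3-4\gamma}$ tends to $3$ as $\gamma\to\frac12$, so we can choose $\gamma$ to make it at least $1/\kappa$. Then $y\le C/M(\sqrt T)$. Taking $T=2t$ gives the bound for $\E(t)$, and completes the proof of Theorem \ref{th:2}. \qed

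\medskip

\noindent{\bf Proof of Corollary \ref{c:1}.}
(a) Both conditions on $M$ are necessary by Theorem \ref{th:2}(ii). For sufficiency, put
\[
\widetilde M(R)=\inf_{r\ge1}M(r)\max\{1,R/r\}.
\]
This function is nondecreasing, satisfies $1\le\widetilde M\le M$, and obeys (H1) with exponent $1$. The preceding proof used only these properties and \eqref{temp}. Hence $\E(t)\le Ct^{1/2}\widetilde M(\sqrt t)^{-2}$. Moreover,
\[
\frac{\widetilde M(R)}{\sqrt R}=\inf_{1\le r\le R}\frac{M(r)}{\sqrt r}\sqrt{\frac Rr}.
\]
This is bounded away from zero, or tends to infinity, whenever $M(R)/\sqrt R$ is or does.

(b) Let $\varphi>0$ be the first Dirichlet eigenfunction of $\Sigma$, with $\sup\varphi=1$. Then $h(x)=|x|^\lambda\varphi(x/|x|)$ is a harmonic profile, and $M(R)=R^\lambda$. The quantities in (H2) and (H3) do not depend on $R$. They tend to zero with $\delta$, because the sets involved decrease to the empty set. Now apply Theorem \ref{th:2}.

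(c) After rescaling, the cylinder is $\{|x'|\le\frac12\}$, where $x'$ is the component of $x$ orthogonal to the axis. Take $h=\log_2(2|x'|)$ in $\Omega$. Then $M(R)=\log_2(2R)$, and (H1)--(H3) hold with any $\lambda>0$. \qed

\medskip

\noindent{\bf Uniform domains.}
A domain is \emph{uniform} if any two of its points $x,y$ can be joined by a curve of length at most $C|x-y|$ whose points $z$ satisfy $\dist(z,K)\ge c\min\{|z-x|,|z-y|\}$.

By \cite[Chapter 4]{GS}, an unbounded uniform domain has a harmonic profile, and this profile satisfies the Carleson estimate $M(R)\le Ch(x_R)$ for large $R$. Here $x_R\in B_R$ is a point with $\dist(x_R,K)\ge cR$. Any two points of $B_{2R}$ at distance at least $\delta R$ from $K$ are joined by a Harnack chain whose length depends only on $\delta$ and $\Omega$. This gives $M(2R)\le CM(R)$, and hence (H1). It also shows that (H3) implies (H2).

Finally, every ball centered on $\partial\Omega$ contains a ball of comparable radius that lies in $\Omega$. So $\partial\Omega$ is porous, and the set in (H3) has measure at most $C\delta^\alpha R^3$ for some $\alpha>0$. Theorem \ref{th:2} and Corollary \ref{c:1}(a) therefore apply to every unbounded uniform domain.

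\end{document}
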